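\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{sec:#1}}

\begin{document}

\title{Proof of slow switching and selection of cluster size in large populations of delayed pulse-coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that slow switching occurs for an open set of initial conditions in large populations of leaky integrate-and-fire oscillators with weak, delayed, global pulse-coupling. In the phase model, the saddle connections proposed earlier between pairs of two-cluster states are shown to exist, but none of the resulting loops is Lyapunov stable. We construct a longer heteroclinic loop, along which oscillators change cluster one at a time, and prove that it attracts an open set. The growth rate of every residence time is found exactly, and these rates select the cluster size. The proof applies to any coupling function satisfying three conditions that do not involve the population size. We verify them for integrate-and-fire oscillators, including the neuron and pulse parameters at which Kori observed the phenomenon.
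\end{abstract}

\maketitle

\section{introduction}

Identical oscillators with global coupling often break into clusters, and the clusters need not be permanent. Hansel, Mato and Meunier \cite{hansel} found numerically that a population may alternate ever more slowly between two unstable two-cluster states. They attributed this slow switching to a heteroclinic loop, expected to attract when a ratio $\gamma$ of eigenvalues exceeds one. Kori and Kuramoto \cite{kk} explained how invariant subspaces make such a loop robust. Kori \cite{kori} found the phenomenon in leaky integrate-and-fire (LIF) oscillators with delay and checked the eigenvalue conditions in a phase reduction.

These arguments are local. The saddle connections are inferred from an assumption on the global flow, which is supported by simulations \cite{kk}. Later work on large populations also combines eigenvalues with simulations \cite{clusella}. Detailed analyses of heteroclinic cycles are available for a few oscillators \cite{abm,aowt,kirst,bick}. For large populations, L\"ucken and Yanchuk \cite{ly} constructed an orbit homoclinic to synchrony, on which one oscillator leaves the others. Closest to our work, Fiedler et al.\ \cite{fiedler} described connections between large two-cluster states carried by single ``rebel'' elements. Their cubic model is a gradient system, so its connections cannot form a loop. We know of no proof of slow switching between two-cluster states in a large LIF population.

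In this paper we give such a proof. We borrow the invariant subspaces of Ref.~\cite{kk}, the rebels and the non-blocking condition of Ref.~\cite{fiedler}, and the logarithmic variables commonly used for cycles that attract without being stable \cite{podvigina}. The new points are that a fold of two-cluster states closes the rebel connections into a loop, and that the slow passage through this fold makes the loop attracting.

\section{model}

The model of Ref.~\cite{kori} consists of $N$ membrane potentials obeying
\begin{equation}\label{lif}
 \dot v_i=a-v_i+(b-v_i)I(t),\qquad
 I(t)=\frac KN\sum_{j=1}^N\sum_l\varphi(t-t_j^l-\tau),
\end{equation}
with $b>a>1$ and $K,\tau>0$. At its spike times $t_j^l$, the potential $v_j$ reaches $1$ and is reset to $0$. The free period is $T=\ln[a/(a-1)]$. The pulse is $\varphi(t)=\alpha\beta(e^{-\alpha t}-e^{-\beta t})\Theta(t)/(\beta-\alpha)$, read as $\alpha^2te^{-\alpha t}\Theta(t)$ for $\beta=\alpha$, where $\Theta$ is the step function. An initial condition is a history $(t_j^l)_{l\le0}$, with the topology of the supremum norm.

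The associated phase model is
\begin{equation}\label{pm}
 \dot\psi_i=\frac1N\sum_{j=1}^Ng(\psi_i-\psi_j),
\end{equation}
\begin{equation}\label{g}
 g(x)=\Gamma(x+\tau)-\Gamma(\tau),\qquad
 \Gamma(x)=\int_0^\infty e^{(x+\lambda)\bmod T}\varphi(\lambda)\,d\lambda .
\end{equation}
More generally, we allow any $T$-periodic $g$ with $g(0)=0$ and Lipschitz derivative. We work modulo a common phase shift, in the invariant region $\psi_1\ge\dots\ge\psi_N$, $0<D<T$, where $D=\psi_1-\psi_N$.

Suppose that a fraction $p$ of the oscillators is at phase $D$ and the rest at phase $0$. The velocity at phase $x$ is then
\begin{equation}
 W_{p,D}(x)=p\,g(x-D)+(1-p)g(x),
\end{equation}
and $\dot D=F(p,D)\equiv(1-p)g(D)-p\,g(-D)$. We write
\begin{equation}\label{F}
 F(p,D)=[g(D)+g(-D)][P(D)-p],\qquad P(D)=\frac{g(D)}{g(D)+g(-D)} .
\end{equation}
Note that $P(T-D)=1-P(D)$ and $F(p,T-D)=-F(1-p,D)$.

\section{results}\label{sec:results}

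We make three assumptions on $g$.
\begin{itemize}
\item[(a)] (Fold.) There are $0<\Delta_0<\Delta_c<T-\Delta_0$ such that $g>0$ on $[\Delta_0,T-\Delta_0]$, $P'<0$ on $[\Delta_0,\Delta_c)$, $P>p_c\equiv P(\Delta_c)$ on $(\Delta_c,T-\Delta_0)$, and $P(\Delta_0)=1-p_c$. For $p\in J=[p_c,1-p_c]$, let $\Delta(p)$ be the root of $P=p$ in $[\Delta_0,\Delta_c]$.
\item[(b)] (No blocking.) For $p\in J$, the function $W=W_{p,\Delta(p)}$ takes the value $W(0)$ only at $0$ and $\Delta(p)$ modulo $T$. Both $u(p)=W'(\Delta(p))$ and $s(p)=-W'(0)$ are positive.
\item[(c)] (Contraction.) With $r=s/u$, we have $\gamma(p)\equiv r(p)\,r(1-p)>1$ on $J$.
\end{itemize}
Here $u$, $-s$ and $\gamma$ are the quantities $\lambda_1$, $\lambda_2$ and $\gamma$ of Ref.~\cite{kori}.

Let $m$ be the largest integer smaller than $Np_c$, and let $n=N-m$. For $m<k<n$ we have two equilibria with clusters $\{1,\dots,k\}$ and $\{k+1,\dots,N\}$. In $A_k$ the first cluster is advanced and $D=\Delta(k/N)$. In $B_k$ the second is advanced and $D=T-\Delta(1-k/N)$.

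\medskip\noindent{\bf Theorem.} {\em Assume (a)--(c). There is a constant $C_*$ such that the following holds whenever}
\begin{equation}\label{N}
 \frac{m+1}{N}-p_c\ge\frac{C_*}{N^2}.
\end{equation}
{\em
\begin{itemize}
\item[(i)] Equation (\ref{pm}) has a heteroclinic loop
\[
 \mathcal H:\quad A_{n-1}\to A_{n-2}\to\dots\to A_{m+1}\to B_{m+1}\to B_{m+2}\to\dots\to B_{n-1}\to A_{n-1},
\]
which is the $\omega$-limit set of every point of a nonempty open set.
\item[(ii)] On these orbits, the ratio of the residence times at $A_k$ in successive rounds tends to $\gamma(k/N)$, and likewise at $B_k$. The fraction of time spent in any neighborhood of the states with maximal $\gamma(k/N)$ tends to one.
\item[(iii)] For every $m<k<n$ there are saddle connections $A_k\to B_k$ and $B_k\to A_k$. They fill nonempty open subsets of the unstable manifolds. However, every closed Lyapunov stable invariant set containing $A_k$ or $B_k$ contains all of $\mathcal H$. In particular, no loop $A_k\to B_k\to A_k$ is Lyapunov stable.
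\item[(iv)] Let $g$ be given by \E{g}, and fix $\delta'>0$. For all sufficiently small $K$, a nonempty open set of solutions of \E{lif} runs through the same sequence of cluster configurations forever. Each residence time grows geometrically, with a ratio eventually within $\delta'$ of $\gamma(k/N)$. At the midpoints of successive stays, the spread of spike times in each cluster tends to zero, and the lag between the clusters is eventually within $\delta'$ of its value in $A_k$ or $B_k$.
\end{itemize}}

Condition (\ref{N}) says that $N$ is large and that no state lies extremely close to the fold. It holds for at least one of any two consecutive large $N$. If $p_c$ is irrational, it holds for a set of $N$ of density one, by equidistribution.

\medskip\noindent{\bf Proposition.} {\em The LIF function (\ref{g}) satisfies (a)--(c) in the following two cases, and for all parameters sufficiently near any of their points:
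\begin{itemize}
\item[(I)] $\alpha^{-1}=\beta^{-1}=0.3$, $\tau=0.2$ and $1<a\le1.03$;
\item[(II)] any $\alpha=\beta>1$, with $0<\tau<\tau_0(\alpha)$ and $1<a<a_0(\alpha,\tau)$, for suitable $\tau_0>0$ and $a_0>1$.
\end{itemize}
In both cases the maximizers of $\gamma$ tend to $1/2$ as $a\to1$.}

\medskip
Case (I) contains the values of $a,\alpha,\beta,\tau$ in Fig.~1 of Ref.~\cite{kori}. The theorem is proved in Secs.~\ref{sec:weak}--\ref{sec:loop}, and the proposition in \Sec{lif} and the appendix.

\section{weak coupling limit}\label{sec:weak}

First-order averaging \cite{kori,politi} does not by itself control infinite times. We therefore put \E{lif} exactly into the form
\begin{equation}\label{pert}
 \dot\psi_i=V(t,\psi_i),\qquad V(t,x)=\frac1N\sum_jg(x-\psi_j)+R(t,x),
\end{equation}
where, for $\psi_N\le x\le\psi_1$,
\begin{equation}\label{R}
 |R|\le\eta,\qquad|\partial_xR|\le\eta,\qquad{\rm Lip}_x(\partial_xR)\le M .
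\end{equation}
We shall obtain $\eta=O(\sqrt K)$, with $M$ independent of $N$ and $K$. What matters is that the same $R$ acts on all oscillators.

Take a history whose interspike intervals are within $K$ of $T$, with $t_1^0<\dots<t_N^0$ and $t_N^0-t_1^0$ bounded away from $T$ from below. As long as all intervals exceed $T/2$, both $I$ and its Lipschitz constant are $O(K)$. By induction, all intervals are then $T+O(K)$.

Let $\Phi(\sigma)$ be the next spike time of a neuron that is reset at time $\sigma$ and driven by the input $I$ of this solution. Then $t_i^{l+1}=\Phi(t_i^l)$. Differentiating the threshold condition gives
\begin{equation}
 \ln\Phi'(\sigma)=\ln\frac{1+bI(\sigma)/a}{1+(b-1)I(\Phi)/(a-1)}
 +(\sigma+T-\Phi)-\int_\sigma^{\Phi}I\,dt .
\end{equation}
Hence $\Phi'=1+O(K)$, and in turn ${\rm Lip}(\Phi')=O(K)$. In particular the cyclic firing order is preserved.

The phase $\phi=\ln[a/(a-v)]$ obeys $\dot\phi=1+[1+(b-a)e^\phi/a]I$, so $\phi=t-\sigma+O(K)$. We integrate this equation over $[\sigma,\Phi(\sigma)]$. Since $\varphi'$ decays exponentially, replacing $t_j^{l+i}=t_j^l+iT+O(K|i|)$ by $t_j^l+iT$ changes $I$ by $O(K^2)$. For $|\sigma-t_1^l|\le2T$ we obtain
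\begin{equation}
 \sigma+T'-\Phi(\sigma)=\frac{K'}N\sum_jg(t_j^l-\sigma)+O(K^2),
\end{equation}
where $K'=K(b-a)/a$ and $T'=T-K-K'\Gamma(\tau)$.

Put $\psi_i^l=lT'-t_i^l$, and let $K'G_l(x)$ be the left-hand side at $\sigma=lT'-x$. Then $\psi_i^{l+1}=\psi_i^l+K'G_l(\psi_i^l)$. The function $G_l(x)-N^{-1}\sum_jg(x-\psi_j^l)$ is $O(K)$ and its derivative has a bounded Lipschitz constant. Taylor's formula with step $\sqrt K$ shows that this derivative is $O(\sqrt K)$.

Finally, we interpolate $\psi_i^l$ linearly between the times $lK'$. At time $lK'+t'$, $0\le t'<K'$, the velocity field is $G_l\circ({\rm id}+t'G_l)^{-1}$. It is $O(K)$-close to $G_l$ in $C^1$, and its derivative has a bounded Lipschitz constant. This gives Eqs.~(\ref{pert}) and (\ref{R}).

From now on $R$ is any function satisfying \E{R}. The phase model is the case $\eta=0$.

\section{local analysis for a large population}\label{sec:local}

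We describe a configuration by $D$ and the ordered points
\begin{equation}
 \zeta_j=\ln\frac{\psi_1-\psi_j}{\psi_j-\psi_N},\qquad
 -\infty=\zeta_1\le\zeta_2\le\dots\le\zeta_N=+\infty ,
\end{equation}
with spacings $d_k=\zeta_{k+1}-\zeta_k$. An oscillator changes cluster when its point crosses $0$. All points move in one velocity field,
\begin{equation}
 \dot\zeta_j=\Lambda(t,\zeta_j)=\frac{V(t,\psi_1)-V(t,\psi_j)}{\psi_1-\psi_j}-\frac{V(t,\psi_j)-V(t,\psi_N)}{\psi_j-\psi_N}.
\end{equation}
Each quotient is a mean of the bounded Lipschitz function $\partial_xV$. Also, $\psi_j$ lies within $Te^{-|\zeta_j|}$ of the nearer of $\psi_1$ and $\psi_N$. Writing $\Lambda_\pm(t)=\Lambda(t,\pm\infty)$, we therefore have
\begin{equation}\label{tail}
 |\Lambda|\le C,\qquad|\Lambda(t,\zeta)-\Lambda_\pm(t)|\le Ce^{-|\zeta|}\quad(\pm\zeta\ge0).
\end{equation}
Here and below, the positive constants $c,C,C_1,C_2$ and those implied by $O(\cdot)$ do not depend on $N$, $\eta$ or the solution.

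Let $p(t)$ be the fraction of negative points, and let $E=N^{-1}\sum_je^{-|\zeta_j|}$. Moving each oscillator to the nearer of $\psi_1,\psi_N$ shows that
\begin{equation}\label{close}
 \|V(t,\psi_N+\cdot)-W_{p,D}\|_{C^1[0,D]}=O(E+\eta),\qquad
 \dot D=F(p,D)+O(E+\eta).
\end{equation}

For the field $W_{p,\Delta(p)}$, assumption (b) gives $W<W(0)$ on $(0,\Delta(p))$. Thus $\Lambda>0$ on $[-\infty,\infty]$, with $\Lambda_-=u(p)$ and $\Lambda_+=s(p)$. We extend $\Delta,u,s$ as constants beyond the ends of $J$, and fix $\delta>0$ with $e^{-6\delta}\min_J\gamma>1$. Call a configuration {\em regular} if
\begin{equation}
 m\le Np\le n,\qquad|D-\Delta(p)|\le2\epsilon,\qquad E\le2/N .
\end{equation}
By compactness and \E{close}, we can fix $\epsilon$ so that, for large $N$ and $\eta\le1/N$, regular configurations satisfy
\begin{equation}\label{reg}
 \Lambda\ge c,\qquad|\ln[\Lambda_-/u(p)]|\le\delta,\qquad|\ln[\Lambda_+/s(p)]|\le\delta .
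\end{equation}
We also take $\epsilon$ so small that $g(\pm D)>0$ and $P'<0$ on $[\Delta_0-3\epsilon,\Delta_c)$, and that $\Delta_0$, $\Delta_c$, $T-\Delta_0$ are more than $3\epsilon$ apart.

The other branch is treated by the {\em mirror}
\begin{equation}
 (\zeta_j,\,d_k,\,D,\,p)\mapsto(-\zeta_{N+1-j},\,d_{N-k},\,T-D,\,1-p).
\end{equation}
It preserves the equation for $D$ in \E{close}. With $\Delta'=\Delta(1-p)$ we have $W_{p,T-\Delta'}(x)=W_{1-p,\Delta'}(x+\Delta')$, which by (b) exceeds its end values on $(0,T-\Delta')$. For this field $\Lambda<0$, $\Lambda_+=-u(1-p)$ and $\Lambda_-=-s(1-p)$. So we may assume that \E{reg} holds in the mirrored variables too. The mirror is not a symmetry of the model, but it preserves every estimate that we use.

\section{heteroclinic loop}\label{sec:loop}

We first follow half a round, which we call a sweep.

\medskip\noindent{\bf Lemma.} {\em There are $C_*$ and $C_1$ with the following property. Let $N$ satisfy \E{N}, and let $H$ be large and $\eta$ small, depending on $N$. Suppose that at a time $t_n$}
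\begin{equation}\label{start}
 0\le\zeta_n\le1,\qquad|D-\Delta_0|\le\epsilon,\qquad d_k\ge H\quad(m\le k\le n).
\end{equation}
{\em Then $\zeta_{n-1},\dots,\zeta_{m+1}$ cross $0$ at times $t_{n-1}<\dots<t_{m+1}$. After a further time bounded in terms of $N$, the point $\zeta_{m+1}$ returns to $0$, with $|D-(T-\Delta_0)|\le\epsilon$. The initial spacings $d_k$ and the final spacings $d_k'$ satisfy}
\begin{gather}
 d_k=\int_{t_{k+1}}^{t_k}\Lambda_-\,dt+O(1),\qquad
 d_k'=\int_{t_{k+1}}^{t_k}\Lambda_+\,dt+O(1)\qquad(m<k<n),\label{dk}\\
 d_n'\ge d_n-C_1,\qquad d_m'\ge d_m+C_1+1.\label{dm}
\end{gather}
{\em The configuration is regular on $[t_n,t_{m+1}]$.}

\medskip\noindent{\em Proof.} We call $[t_{k+1},t_k)$ stage $k$. In it $p=k/N$. The part after $t_{m+1}$ is called the turn.

{\em 1. Spacings.} As long as the configuration is regular, every point moves right with speed at least $c$, so $\int e^{-|\zeta_j|}dt\le2/c$. By \E{tail}, each point moves with velocity $\Lambda_-$ while negative and $\Lambda_+$ while positive, up to a total displacement $O(1)$. Hence a spacing changes by $O(1)$ while both of its ends are on the same side of $0$. In stage $k$, the left end of $d_k$ approaches $0$ with speed at most $C$, and the right end recedes with speed at least $c$. So $d_k$ stays above a fixed fraction of its initial value.

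Thus $d_m,\dots,d_n$ all remain above $cH>2\ln N$. In stage $k$ only $\zeta_k$ and $\zeta_{k+1}$ can be within $2\ln N$ of $0$, and at most one of them is within $\ln N$. It follows that $E<2/N$ strictly, and that the integral of $E$ over a stage is $O(1/N)$.

{\em 2. Phase difference.} In stage $k$, \E{close} now reads
\begin{equation}\label{kick}
 \dot D=F(p,D)+\xi(t)+O(\eta),\qquad\int|\xi|\,dt\le\mu\equiv C_2/N .
\end{equation}
Since $P'(\Delta_c)=0$, we have $P(D)\le p_c+C(D-\Delta_c)^2$. If $C_*>16CC_2^2$, \E{N} gives $P<p$ on $(\Delta(p),\Delta_c+4\mu]$. Therefore $F$ points toward $\Delta(p)$ throughout $[\Delta(p)-2\epsilon,\Delta(p)+4\mu]$. In the first stage it does so for all $|D-\Delta(p)|\le2\epsilon$.

For small $\eta$, the same is true of $F+O(\eta)$ wherever $|D-\Delta(p)|\ge\mu$, with a speed bounded below in terms of $N$. On either side, the deviation $|D-\Delta(p)|$ can thus exceed the larger of $\mu$ and its initial value on that side by at most $\mu$. After a time bounded in terms of $N$, it remains at most $2\mu$. A stage lasts at least $cH$, so this bound is reached before the stage ends.

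The first stage starts with a deviation of at most $\epsilon+o(1)$ as $N\to\infty$. Because $\Delta$ is decreasing and uniformly continuous, each later stage starts with $-\epsilon\le D-\Delta(p)\le2\mu$. By induction $|D-\Delta(p)|<2\epsilon$ strictly. Together with step 1, this shows that regularity cannot fail before $t_{m+1}$. At that time $D=\Delta_c+o(1)$.

{\em 3. The turn.} We follow the turn as long as $\zeta_m\le-2\ln N$ and $\zeta_{m+2}\ge2\ln N$. Then $p=m/N$, $E<2/N$, and
\begin{equation}\label{turn}
 \dot D=F(p_c,D)+O(1/N).
\end{equation}
Near $\Delta_c$ the configuration is regular, \E{kick} holds, and $F(p,D)\ge c(p_c-m/N)>0$. For small $\eta$, therefore, $D$ reaches $\Delta_c+\epsilon$ after a time $\theta$ bounded in terms of $N$. On the other hand $F(p_c,\Delta_c)=0$, so Gronwall's inequality applied to \E{turn} gives
\begin{equation}\label{ghost}
 \theta\to\infty\quad\text{as }N\to\infty,
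\end{equation}
uniformly over the solutions considered.

By (a), $F(p_c,\cdot)$ is positive on $[\Delta_c+\epsilon,T-\Delta_0-\epsilon]$ and negative at $T-\Delta_0+\epsilon$. So $D$ enters the $\epsilon$-neighborhood of $T-\Delta_0$ in a time $O(1)$ and stays there. During this jump every point moves by $O(1)$, and $\zeta_{m+1}\ge c\theta-O(1)$ stays positive. The mirrored configuration is now regular. All points move left, and $\zeta_{m+1}$ returns to $0$ after a time $\theta'\le C(\theta+1)$.

The duration of the turn is thus bounded in terms of $N$. Since $|\Lambda|\le C$, the two inequalities assumed at the beginning of this step persist if $H$ is large. The argument of step 1 applies also to the leftward motion. Hence every spacing other than $d_m$ changes by $O(1)$ during the turn. This proves \E{dk} and the first inequality in \E{dm}, with $C_1$ independent of $N$.

{\em 4. The spacing $d_m$.} The point $\zeta_{m+1}$ leaves $0$ and returns to it, so \E{reg} and its mirror image give
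\[
 e^{\delta}u(1-p_c)\,\theta'\ge e^{-\delta}s(p_c)\,\theta-O(1).
\]
Meanwhile $\zeta_m$ moves from $-d_m+O(1)$ to $-d_m'$. Therefore
\begin{align}
 d_m'-d_m&\ge e^{-\delta}s(1-p_c)\,\theta'-e^{\delta}u(p_c)\,\theta-O(1)\nonumber\\
 &\ge e^{\delta}u(p_c)\bigl[e^{-4\delta}\gamma(p_c)-1\bigr]\theta-O(1).
\end{align}
By \E{ghost}, this exceeds $C_1+1$ for large $N$. Since \E{N} implies $N\ge C_*$, we ensure this by enlarging $C_*$. The lemma is proved.

\medskip
We now prove the theorem. For large $H$, Eqs.~(\ref{reg}) and (\ref{dk}) give $d_k'\ge e^{-3\delta}r(k/N)d_k$. Let $U$ be the interior of the set (\ref{start}), with $H$ so large that the spacings after one sweep are still large enough for the lemma. The final configuration of a sweep satisfies the mirror image of \E{start}, so a mirrored sweep follows.

After the full round we are back in the set (\ref{start}). Each $d_k$ with $m<k<n$ has been multiplied by at least $e^{-6\delta}\gamma(k/N)>1$, and $d_m$ and $d_n$ have each increased by at least $1$. The rounds therefore continue forever, and all these spacings diverge.

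At a time in stage $k$ whose distance from both ends of the stage is at least $\sigma$, all points satisfy $|\zeta_j|\ge c\sigma$. Hence
\begin{equation}\label{mid}
 E\le e^{-c\sigma},\qquad\psi_1-\psi_k\le Te^{-c\sigma},\qquad\psi_{k+1}-\psi_N\le Te^{-c\sigma}.
\end{equation}
Let $\eta=0$. The integral of $|\xi|$ over these times is $O(e^{-c\sigma})$, so step 2 can be repeated with an arbitrarily small $\mu$. Thus the solution lies in any prescribed neighborhood of $A_k$ throughout stage $k$, except for two end intervals of bounded length. The mirrored stages correspond in the same way to the $B_k$.

{\em Proof of (i).} Shift the origin of time to $t_k$, $m<k<n$, and let the number of the round tend to infinity. Since $d_{k-1},d_k\to\infty$, every limit is a solution in the invariant plane
\[
 \psi_1=\dots=\psi_{k-1},\qquad\psi_{k+1}=\dots=\psi_N,
\]
with $\zeta_k(0)=0$. It tends to $A_k$ as $t\to-\infty$. As $t\to\infty$ it tends to $A_{k-1}$ if $k>m+1$. If $k=m+1$ it tends to $B_{m+1}$, because the turn has bounded duration.

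In this plane $A_k$ is a saddle, with eigenvalues $u>0$ and $\partial_DF<0$. So the limit is always the same orbit, namely the branch of the unstable manifold with $\psi_k<\psi_1$. The mirrored sweeps give the remaining connections. Every late time is either within a bounded distance of one of these crossings, or the solution is then close to one of the equilibria. The $\omega$-limit set of each point of $U$ is therefore exactly $\mathcal H$.

{\em Proof of (ii).} The residence time near $A_k$ differs from $t_k-t_{k+1}$ by a bounded amount. The means of $\Lambda_-$ and $\Lambda_+$ over stage $k$ tend to $u(k/N)$ and $s(k/N)$. By \E{dk}, the residence time is asymptotic to $d_k/u(k/N)$, and $d_k'/d_k\to r(k/N)$. The mirrored sweep contributes the factor $r(1-k/N)$. This gives the ratio $\gamma(k/N)$. In round $\nu$ the residence times are thus $\gamma(k/N)^{\nu+o(\nu)}$, while the transitions take bounded time. The statement on time fractions follows.

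{\em Proof of (iii).} At $A_k$ the eigenvalues are $u$, $-s$ and $\partial_DF<0$, with multiplicities $k-1$, $N-k-1$ and $1$. The local unstable manifold lies in the invariant subspace $\psi_{k+1}=\dots=\psi_N$, and is a graph over the differences $\psi_1-\psi_j$, $2\le j\le k$. So it contains a nonempty relatively open set with $|D-\Delta(k/N)|<2\mu$, $\zeta_k<-H$, and $d_j>H$ for $m\le j<k$.

On this set $\zeta_j=+\infty$ for $j>k$. These points never move, and the proof of the lemma applies from stage $k$ onward. In the mirrored sweep $\zeta_{m+1},\dots,\zeta_k$ cross back, and the next stage never ends. Then $E$ decays exponentially, and by step 2 the solution tends to $B_k$. The mirrored argument connects $B_k$ to $A_k$.

A closed Lyapunov stable set that contains an equilibrium contains every orbit leaving it, because such an orbit starts in every neighborhood of the set. Following $\mathcal H$ once around completes the proof.

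{\em Proof of (iv).} Take histories as in \Sec{weak} with $(-t_i^0)_i\in U$. They contain a nonempty open set, and the lemma applies for small $K$. The rounds continue forever, and \E{mid} bounds the spread of the spike times. Away from bounded end intervals of stage $k$, step 2 and \E{close} show that $D$, $\Lambda_-$ and $\Lambda_+$ differ from $\Delta(k/N)$, $u(k/N)$ and $s(k/N)$ by amounts that tend to zero with $\eta$. The claims now follow from \E{dk}, as in (ii).

\section{integrate-and-fire coupling function}\label{sec:lif}

Let $\beta=\alpha>1$, $\kappa=\alpha-1$ and $Q=e^T-1=1/(a-1)$. In \E{g} we insert
\[
 e^{w\bmod T}=e^w\Bigl[1+Q\,\Theta(-w)-\sum_{l\ge1}Qe^{-lT}\Theta(w-lT)\Bigr]\qquad(w>-T).
\]
After dropping the positive factor $e^\tau\alpha^2/\kappa^2$, we find $g(x)=f(x)+q(-x)$ for $|x|\le T/2$. Here $f(0)=0$, $q(D)=0$ for $D\le\tau$, and
\begin{align}
 e^{-x}f'(x)&=1-\sum_{l\ge1}Qe^{-lT}(1+\alpha z_l)e^{-z_l},& z_l&=\kappa(lT-x-\tau),\label{f}\\
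 q(D)&=Qe^{-D}\bigl[1-(1+y)e^{-y}\bigr],& y&=\kappa(D-\tau)>0.
\end{align}
The weights $Qe^{-lT}$ sum to one. We define $h(D)=g(-D)$, $\rho=h/f$, and
\begin{equation}
 \ell=\frac{\kappa y}{e^y-1-y},\qquad L=(1-e^{-D})\ell,\qquad\chi=(1-e^{-D})(\ell-1).
\end{equation}
Then $P=1/(1+\rho)$ and
\begin{equation}\label{q}
 q'=(\ell-1)q=Qe^{-D-y}(1+\alpha y-e^y).
\end{equation}
The functions $(D-\tau)\ell$ and $(1-e^{-D})/(D-\tau)$ decrease for $D>\tau$. Hence $L$ and $\chi$ decrease. Also $q'$ is log-concave where it is positive.

In the appendix we check four properties, for a suitable $\vartheta\in(0,1)$ and $\Delta_c\le T/4$.
\begin{itemize}
\item[(P1)] For $x\le T/2$, $f$ is increasing and convex, and $e^{-x}f'$ is decreasing and at most $1$. For $x\le\Delta_c$, $e^{-x}f'\ge\vartheta$.
\item[(P2)] $h$ has a single zero $D_0$ in $(0,T/2]$. Moreover $\rho'>0$ on $[D_0,\Delta_c)$, $\rho'<0$ on $(\Delta_c,T/2]$, and $\rho''(\Delta_c)<0$.
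\item[(P3)] For $p\in J$, the numbers $\vartheta L(\Delta(p))-1$ and $\vartheta L(\Delta(1-p))-1$ are positive and their product exceeds $1$.
\item[(P4)] For $p\in J$ and $0<w\le\Delta_c$, $W(-w)>W(0)$.
\end{itemize}

Since $\rho(T/2)=1$ and $\rho(T-D)=1/\rho(D)$, properties (P1) and (P2) give (a). The point $\Delta_0\in(D_0,\Delta_c)$ is defined by $\rho(\Delta_0)=1/\rho(\Delta_c)$, and $\rho(\Delta(p))=(1-p)/p$.

Write $\Delta=\Delta(p)$, $S(x)=pf(x-\Delta)+(1-p)f(x)$ and $\Sigma=1-p+pe^{-\Delta}$. By (P1), $\vartheta\Sigma e^x\le S'(x)\le\Sigma e^x$ for $x\le\Delta$. The equilibrium condition and the eigenvalues are
\begin{equation}\label{eq}
 pq(\Delta)=S(\Delta)-S(0),\qquad u=S'(\Delta),\qquad s=pq'(\Delta)-S'(0).
\end{equation}
Using \E{q}, we obtain $u>0$ and
\begin{equation}\label{r}
 \vartheta L(\Delta)-1\le r(p)\le L(\Delta)/\vartheta
\end{equation}
whenever the left-hand side is positive. So (P3) gives $s>0$ and (c).

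It remains to complete (b). We have $W(0)=W(\Delta)=(1-p)f(\Delta)$. For $0<x<\Delta$, the inequality $\rho(\Delta-x)<\rho(\Delta)$ and the convexity of $f$ give
\[
 W(x)<(1-p)[f(\Delta-x)+f(x)]\le(1-p)f(\Delta).
\]
For $\Delta<x<T$ we have $g(x-\Delta)>0$. Therefore
\begin{equation}\label{far}
 W(x)>W(0)\quad\text{if }\Delta<x<T\text{ and }g(x)\ge f(\Delta).
\end{equation}
This covers $\Delta<x\le T-\Delta_c$, because $f$ increases and $h\ge f$ on $[\Delta_c,T/2]$. The rest of the circle is covered by (P4).

The function $g$ depends continuously on $(a,\alpha,\beta,\tau)$ in $C^1$, and in $C^2$ near $\pm\Delta_c$. The fold is nondegenerate by (P2), so (a) persists under small changes of the parameters. Conditions (b) and (c) persist by compactness of $J$, since the zeros in (b) are simple.

Finally let $a\to1$, so that $Q\to\infty$, $p_c\to0$, and we may take $\vartheta\to1$. For $p$ bounded away from $0$, \E{eq} gives $\Delta\to\tau$ and $pQe^{-\tau}y^2/2\sim\Sigma(e^\tau-1)$. Also $L\sim2\kappa(1-e^{-\tau})/y$. By \E{r}, $r(p)/\sqrt Q$ tends to a positive constant times $[p/(1-p+pe^{-\tau})]^{1/2}$. The convergence is uniform on $J$, because $L(\Delta(p))$ is monotone. Hence, uniformly,
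\begin{equation}
 \frac{\gamma(p)}{Q}\to{\rm const}\times\left[\frac{p(1-p)}{e^{-\tau}+(1-e^{-\tau})^2p(1-p)}\right]^{1/2}.
\end{equation}
The limit has its only maximum at $p=1/2$. This proves the proposition.

\section{conclusions and discussion}

We have proved that slow switching occurs on an open set of initial conditions in large LIF populations, both in the phase model and in the delayed pulse-coupled model itself. The two-state loops of Refs.~\cite{hansel,kk,kori} exist under our assumptions, but $\gamma>1$ does not make them Lyapunov stable, because a single oscillator can change cluster. These changes link all admissible cluster sizes into one loop that attracts an open set. On it, $\gamma(p)$ is the exact growth factor of the residence time at size $p$, so the sizes with the largest $\gamma$ take up almost all of the time. For neurons near the firing threshold, the selected clusters are nearly equal.

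Several questions remain. The constant $C_*$ is not explicit, and our bound on $K$ depends on $N$, so we do not claim to cover the values $N=100$, $K=0.1$ simulated in Ref.~\cite{kori}. Population sizes violating \E{N} are not treated. The open set that we construct is small, and we have not determined the fate of uniformly random initial conditions. In particular, a two-state loop may still attract a set of positive measure.

\appendix
\section{}

We verify (P1)--(P4), beginning with three facts common to both cases. First, \E{f} gives
\begin{equation}\label{f2}
 e^{-x}f''(x)=1-\sum_{l\ge1}Qe^{-lT}\alpha(\alpha z_l+2-\alpha)e^{-z_l}.
\end{equation}

Second, $h<0$ on $(0,\tau]$, and for $D>\tau$
\begin{equation}\label{h}
 h'=(\ell-1)h+\bigl[(\ell-1)|f(-D)|-f'(-D)\bigr].
\end{equation}
Under (P1), $|f(-D)|\ge Df'(-D)$ and $f'/f\le1/(1-e^{-D})$. So the bracket is positive where $\chi>1$, and
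\begin{equation}\label{inc}
 h'>0\ \text{ and }\ \rho'>0\quad\text{wherever }\chi>1\text{ and }h\ge0 .
\end{equation}

Third, put
\begin{equation}\label{Z}
 Z(\Delta,w)=(e^\Delta-1)\left[\frac{q(\Delta+w)}{q(\Delta)}-1\right]
 =e^\Delta\chi(\Delta)\int_0^w\frac{q'(\Delta+x)}{q'(\Delta)}\,dx .
\end{equation}
If $Z\ge0$, then \E{eq} and $q(w)\ge0$ give
\begin{equation}\label{block}
 W(-w)-W(0)\ge\Sigma\bigl[\vartheta Z(\Delta,w)-(1-e^{-w})\bigr].
\end{equation}

\subsection*{Case (I)}

Here $\kappa=7/3$, $Q\ge100/3$ and $T>3.536$. We take $\vartheta=0.95$. The elementary functions $q/Q$ and $L$ do not depend on $a$, and have the following rounded values.
\[
\begin{array}{c|cccccc}
 D&0.28&0.4&0.5&0.7&0.98&1.4\\\hline
 q/Q&0.01164&0.05381&0.09450&0.16154&0.20383&0.18961\\
 L&5.73&2.80&2.05&1.312&&
\end{array}
\]

(P1). For $x\le T/2$ we have $z_l>3.65$. In this range the summands in Eqs.~(\ref{f}) and (\ref{f2}) are positive and decrease with $z_l$, and the sums are below $0.35$ and $0.94$. For $x\le0.7$ we have $z_l>6.15$, and the first sum is below $0.05$. We show next that $\Delta_c<0.7$.

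(P2). From $h\ge q-(1-e^{-D})$, $f\le e^D-1$ and $f'\le e^x$ we obtain
\begin{equation}\label{vals}
 \rho(0.28)>0.4,\quad\rho(0.4)>2.5,\quad h(0.7)>4.8,\quad h(1.4)-h(0.7)>0.028Q-0.25>0 .
\end{equation}
Since $\chi(0.5)>1.6$, \E{inc} shows that $h$ has one zero $D_0<0.28$ in $(0,0.5]$, with $h',\rho'>0$ on $[D_0,0.5]$. Next,
\[
 q''=Qe^{-D}\bigl[1-(\alpha^2y+1-\kappa^2)e^{-y}\bigr].
\]
On $0.5\le D\le1.4$ the subtracted term is log-concave and exceeds $1.6$ at both ends. So $h''\le e^{-D}(1-0.6Q)<0$ and $h>0$ there, and $(h'f-hf')'=h''f-hf''<0$. At $D=0.7$,
\[
 \frac{h'}h\le(\ell-1)\frac qh<1.61\Bigl(1+\frac{0.51}{4.8}\Bigr)<1.8<\frac{0.95}{1-e^{-0.7}}\le\frac{f'}f .
\]
Thus $\rho'$ has exactly one zero $\Delta_c$ in $[0.5,1.4]$. It is simple and lies below $0.7$. On $[1.4,T/2]$, \E{q} gives $q'<0$. There $h$ decreases to $h(T/2)=f(T/2)>0$, so $\rho'<0$.

(P3). All the factors exceed $0.95L(0.7)-1>0.24$. Let $p\le1/2$. If $(1-p)/p\le2.5$, then $\Delta(p)$ and $\Delta(1-p)$ are below $0.4$ by \E{vals}, and both factors exceed $1.6$. Otherwise $\Delta(1-p)<0.28$, and the product exceeds $0.24\times4.4>1$.

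(P4). By concavity and \E{vals}, $h$ increases on $[D_0,0.7]$ and is at least $h(0.7)$ on $[0.7,1.4]$. For $0.28\le w\le\Delta_c$ this gives
\[
 W(-w)-W(0)=p[h(\Delta+w)-h(\Delta)]+(1-p)h(w)>0 .
\]
Now let $w\le0.28$. We have $q'>0$ on $(0.2,0.98]$, so the integral in \E{Z} decreases with $\Delta\in(0.2,0.7]$, by log-concavity. Its prefactor is the product of $(\Delta-\tau)(\ell-1)$ and $(e^\Delta-1)/(\Delta-\tau)$. Both are positive and decreasing there, the second because $e^\Delta(1.2-\Delta)\ge e^{0.7}/2>1$. Hence $Z(\Delta,w)\ge Z(0.7,w)$.

Since $e^Dq'(D)$ decreases for $D>0.5$, $Z(0.7,w)$ is a concave function of $1-e^{-w}$. It vanishes at $w=0$, and the table gives
\[
 0.95\,Z(0.7,0.28)>0.25>1-e^{-0.28}.
\]
So the right-hand side of \E{block} is positive for all $0<w\le0.28$.

\subsection*{Case (II)}

Fix $\alpha$ and $\tau$, and let $T\to\infty$. By Eqs.~(\ref{f}) and (\ref{f2}), $e^{-x}f'$ and $e^{-x}f''$ tend to $1$ uniformly for $x\le T/2$, and (P1) holds with $\vartheta\to1$.

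(P2). The function $\chi$ decreases from $+\infty$ to $-1$ with negative derivative. Let $D_*$ be the root of $\chi=1$. Since $h(D)\to\infty$ for each $D>\tau$, \E{inc} handles $D<D_*$. On $[D_*,T/2]$ we have $h\ge cQe^{-T/2}-1\to\infty$, while the bracket in \E{h} is bounded. Therefore
\[
 \rho'/\rho=(\chi-1)/(1-e^{-D})+o(1)
\]
uniformly there, and in $C^1$ near $D_*$. This gives (P2), with $\Delta_c\to D_*$.

(P3). Each factor is at least $\vartheta L(\Delta_c)-1\to1-e^{-D_*}>0$. For $p\ge1/2$ we have $\rho(\Delta(p))\le1$, so $\Delta(p)\to\tau$ and $L(\Delta(p))\to\infty$ uniformly.

(P4). For $2\tau\le w\le\Delta_c$ we have $h(w)\to\infty$ uniformly, and \E{far} applies. For $w\le2\tau$ we use the smallness of $\tau$. Let $\chi_0$ be $\chi$ at $\tau=0$. It decreases from $\chi_0(0)=2$ and equals $1$ at some $\bar D>0$. We have $\chi\ge\chi_0$, and $D_*\to\bar D$ as $\tau\to0$.

So for small $\tau$ and large $T$, $e^\Delta\chi(\Delta)\ge1+c$ on $(\tau,\Delta_c]$, with $c>0$ depending only on $\alpha$. By log-concavity, the integrand in \E{Z} is at least $q'(\Delta_c+x)/q'(\Delta_c)=1-O(\tau)$. Choosing first $\tau$ small and then $T$ large, we get $\vartheta Z>w>1-e^{-w}$, and \E{block} gives (P4).

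\begin{thebibliography}{99}
\bibitem{hansel} D.~Hansel, G.~Mato, and C.~Meunier, Phys. Rev. E {\bf 48}, 3470 (1993).
\bibitem{kk} H.~Kori and Y.~Kuramoto, Phys. Rev. E {\bf 63}, 046214 (2001).
\bibitem{kori} H.~Kori, Phys. Rev. E {\bf 68}, 021919 (2003); arXiv:cond-mat/0305458.
\bibitem{clusella} P.~Clusella, A.~Politi, and M.~Rosenblum, New J. Phys. {\bf 18}, 093037 (2016); arXiv:1607.07178.
\bibitem{abm} P.~Ashwin, O.~Burylko, and Y.~Maistrenko, Physica D {\bf 237}, 454 (2008).
\bibitem{aowt} P.~Ashwin, G.~Orosz, J.~Wordsworth, and S.~Townley, SIAM J. Appl. Dyn. Syst. {\bf 6}, 728 (2007).
\bibitem{kirst} C.~Kirst and M.~Timme, arXiv:0709.3432.
\bibitem{bick} C.~Bick, arXiv:1810.06715.
\bibitem{ly} L.~L\"ucken and S.~Yanchuk, arXiv:1101.4487 and arXiv:1103.6154.
\bibitem{fiedler} B.~Fiedler, S.~W.~Haugland, F.~P.~Kemeth, and K.~Krischer, arXiv:2008.06944.
\bibitem{podvigina} O.~Podvigina, Nonlinearity {\bf 25}, 1887 (2012); arXiv:1108.4204.
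\bibitem{politi} A.~Politi and M.~Rosenblum, Phys. Rev. E {\bf 91}, 042916 (2015); arXiv:1504.06126.
\end{thebibliography}

\end{document}
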